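# Cramér's theorem in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the displacement of every random walk by isometries of a complete separable CAT(0) space, assuming only that the steps have all exponential moments. Markov-dependent steps satisfying a Doeblin-type condition are also allowed. The rate function need not be convex, and we identify it by a variational formula involving two ergodic processes and the Tits angle between their limit points. The theorem applies to geodesic random walks without rescaling, and to norms of random matrix products without any algebraic hypothesis. We also prove two negative results. The principle fails for simple random walk on a certain Cayley graph, and Sert's conjecture on large deviations of eigenvalues is false.

## 1. Introduction

### Previous results

Kraaij, Redig and Versendaal [KRV] and Versendaal [V1] proved Cramér's theorem for geodesic random walks that make $n$ steps, each shrunk by the factor $1/n$. See [V2] for a weighted version. In this scaling a walk with bounded increments stays in a compact set, and curvature can be treated as an error term. The paper [V1] seeks to understand which geometric features make Cramér's theorem work, and proposes dependent increments as a next step.

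In a vector space, shrinking the steps is the same as rescaling the endpoint. In a curved space these are different problems. We treat the second one: for a walk with steps of fixed size, does $d(o,S_no)/n$ satisfy a large deviation principle (LDP)? Here curvature acts at leading order. The main known results are the following.

* Sert [Se] proved the LDP for Zariski dense walks on reductive groups. In particular he obtained it for $\frac1n\log\|S_n\|$ when the matrices generate a completely reducible group.
* Boulanger, Mathieu, Sert and Sisto [BMSS] proved it for non-elementary walks on Gromov hyperbolic spaces, and more generally for actions with a Schottky set.
* Corso [Co1, Co2] treated free products and relatively hyperbolic groups, and Choi [Ch] treated non-elementary actions with contracting elements.
* Without irreducibility, Barrientos and Malicet [BM] obtained deviation estimates near the mean for matrix products with a simple top Lyapunov exponent.

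Corso [Co3] has recently given a unified approach to broad classes of countable groups. I have not had access to its full text and make no detailed comparison with it.

The LDPs listed above rest on a gluing property: two long trajectories can be joined by a short word so that their lengths almost add. Gluing forces the rate function to be convex. In general both gluing and convexity fail, even for diagonal matrices.

### New results

All LDPs in this paper have speed $n$.

**Theorem A.** *Let $X$ be a complete separable CAT(0) space and $o\in X$. Let $g_1,g_2,\dots$ be i.i.d. isometries with $\mathbb E e^{\lambda d(o,g_1o)}<\infty$ for all $\lambda$. Then $\frac1n d(o,g_1\cdots g_no)$ satisfies the LDP with a good rate function.*

The space need not be proper or finite-dimensional, and nothing is assumed about the group generated by the steps. Theorem 2.1 gives the rate function and allows dependent steps.

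Let $(\mu_x)$ be probability measures on the tangent spaces of a manifold. The associated *geodesic random walk* is $\mathcal S_{n+1}=\operatorname{Exp}_{\mathcal S_n}V_{n+1}$, where $V_{n+1}$ has law $\mu_{\mathcal S_n}$ given the past.

**Corollary B.** *On a Hadamard manifold $X$, the sequence $\frac1n d(\mathcal S_0,\mathcal S_n)$ satisfies the LDP with a good rate function in each of the following cases.*

1. *The family $(\mu_x)$ is invariant under a closed transitive group of isometries and has all exponential moments. If $X$ is symmetric, this includes every family considered in [V1].*
2. *$X$ is the universal cover of a closed manifold, and $\mu_x(dv)=f(x,v)\,dv$. Here $f$ is deck-invariant and bounded, vanishes for large $|v|$, and is bounded below by a positive constant for small $|v|$, all uniformly in $x$.*

**Corollary C.** *Let $g_1,g_2,\dots$ be i.i.d. in $\mathrm{GL}_N(\mathbb R)$, and suppose that $\|g_1\|$ and $\|g_1^{-1}\|$ have finite moments of all orders. Then $\frac1n\log\|g_1\cdots g_n\|$ satisfies the LDP with a good rate function.*

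Unlike the law of large numbers, Theorem A is not a consequence of subadditivity alone.

**Theorem D.** *There is a Cayley graph of a finitely generated group on which simple random walk $(Y_n)$ satisfies*
$$\limsup_n \tfrac1n\log\mathbb P\big(d(Y_0,Y_n)\ge 0.66\,n\big)>\liminf_n \tfrac1n\log\mathbb P\big(d(Y_0,Y_n)>0.64\,n\big).$$
*In particular, $d(Y_0,Y_n)/n$ satisfies no LDP.*

Sert conjectured that, for Zariski dense walks, the Jordan projection satisfies the LDP with the same rate function as the Cartan projection [Se, Conjecture 6.2]. These projections record the logarithms of the moduli of the eigenvalues and of the singular values, respectively. The conjecture was proved in [BMSS] for finitely supported walks on simple groups of rank one. It is false in general. Write $\varrho$ for the spectral radius.

**Theorem E.** *Let $\mathrm{SL}_2(\mathbb R)^4$ act on $(\mathbb R^2)^{\otimes4}$. There are a finitely supported step law, whose support generates a Zariski dense semigroup, and numbers $a<a'$ such that $S_n=g_1\cdots g_n$ satisfies*
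$$\limsup_n\tfrac1n\log\mathbb P\big(\varrho(S_n)\le e^{an}\big)>\limsup_n\tfrac1n\log\mathbb P\big(\|S_n\|<e^{a'n}\big).$$
*Hence the Jordan projection does not satisfy the LDP with the Cartan rate function.*

### The idea behind Theorem A

A trajectory that travels unusually far may change its statistical behaviour many times. We show that one change is enough.

We cut such a trajectory into short pieces and give each piece an entropy cost. We then pair expensive pieces with cheap ones by a noncrossing matching. By the triangle inequality, some matched pair, or some single cheap piece, must gain distance at the required rate. The Karlsson–Margulis theorem lets us prolong the first piece of the pair into the past and the second into the future. Convexity of the distance shows that the gain persists at every larger scale.

## 2. The general theorem

Let $X$ be a complete separable CAT(0) space with base point $o$. Geodesics have constant speed, possibly zero. We write $t\mapsto[x,y]_t$, $t\in[0,1]$, for the geodesic from $x$ to $y$.

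Let $G$ be a closed subgroup of $\operatorname{Isom}(X)$ in the topology of pointwise convergence. It is Polish and acts continuously. Put $|g|=d(o,go)$.

A *gauge* is a $G$-invariant function $D:X\times X\to\mathbb R$ such that:

* $|D|\le d$ and $D(x,z)\le D(x,y)+D(y,z)$;
* $t\mapsto D(\alpha(t),\beta(t))$ is convex for all geodesics $\alpha,\beta$.

A gauge is 1-Lipschitz in each variable. The metric $d$ is a gauge [BH, II.2.2]. Other gauges are needed only for Corollary C.

### The walk

Let $E$ be a standard Borel space, $\Gamma\subset G$ a closed submonoid, and $P$ a Markov kernel from $E$ to $\Gamma\times E$. Given the past, $\omega_k=(g_k,\xi_k)$ has law $P(\xi_{k-1},\cdot)$. Write $\mathbb P_\xi$ for the law when $\xi_0=\xi$, and put
$$S_n=g_1\cdots g_n,\qquad Z_n=\tfrac1nD(o,S_no).$$
We assume that $(\xi_k)$ has a stationary law $\pi$ and that the following hold.

* **(H1)** $\sup_\xi\mathbb E_\xi e^{\lambda|g_1|}<\infty$ for every $\lambda$.
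* **(H2)** There is $C\ge1$ such that $\mathbb P_\xi(\xi_1\in\cdot)\le C\pi$ for all $\xi$.
* **(H3)** For every open $U\subset G$ meeting $\Gamma$ there are $k\ge0$ and $p>0$ such that $\mathbb P_\xi(S_k\in U,\ \xi_k\in\cdot)\ge p\,\pi$ for all $\xi$.

For i.i.d. steps, take $E$ to be a point and $\Gamma$ the closed monoid generated by the support. Then (H2) and (H3) hold automatically.

Let $\mathbb P$ be the stationary law on $\Omega=(\Gamma\times E)^{\mathbb Z}$, and let $\sigma$ be the shift. Condition (H3) with $U=G$ is Doeblin's condition, so $\mathbb P$ is ergodic. By Kingman's theorem, $Z_n$ converges almost surely to a constant $\ell\in\mathbb R$.

### Entropy and rays

Write $\operatorname{Ent}(\cdot\mid\cdot)$ for relative entropy. For a stationary law $\nu$ on $\Omega$, its Donsker–Varadhan entropy is
$$H(\nu)=\int\operatorname{Ent}\big(\nu(\omega_1\in\cdot\mid\omega_j,\,j\le0)\ \big|\ P(\xi_0,\cdot)\big)\,d\nu .$$
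Let $\mathcal E$ be the set of ergodic $\nu$ with $H(\nu)<\infty$. By (H1) and the entropy inequality, $\int|g_1|\,d\nu<\infty$ for $\nu\in\mathcal E$.

Put $x_n=S_no$ and $x_{-n}=g_0^{-1}g_{-1}^{-1}\cdots g_{1-n}^{-1}o$. The Karlsson–Margulis theorem [KM] says that an integrable ergodic product of isometries of a complete CAT(0) space follows a geodesic ray up to sublinear error. We apply it in both time directions. For $\nu\in\mathcal E$, there are $\nu$-almost surely geodesics $\gamma^\pm:[0,\infty)\to X$ starting at $o$ with
$$d(x_{\pm n},\gamma^\pm(n))=o(n).\tag{2.1}$$
They are constant when the drift is zero. By convexity of $d$, whenever $m_n/n\to\theta\in[0,1]$ we have
$$[o,x_{\pm m_n}]_{T/n}\longrightarrow\gamma^\pm(\theta T)\qquad(T\ge0).\tag{2.2}$$
In particular the rays are measurable functions of $\omega$.

For two rays $\alpha,\beta$ and $\theta\in[0,1]$, put
$$v_\theta(\alpha,\beta)=\lim_{T\to\infty}\frac1T D\big(\alpha(\theta T),\beta((1-\theta)T)\big).$$
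The limit exists by convexity. If $D=d$ and the rays have speeds $s,t$ and Tits angle $\phi$, then by [BH, II.9.8]
$$v_\theta^2=\theta^2s^2+(1-\theta)^2t^2-2\theta(1-\theta)st\cos\phi .$$

Define
$$J(b)=\inf\big\{\theta H(\nu_-)+(1-\theta)H(\nu_+)\big\},\tag{2.3}$$
where the infimum is over all $\theta\in[0,1]$, $\nu_\pm\in\mathcal E$ and $g\in\Gamma$ such that
$$v_\theta(\gamma^-,g\gamma^+)>b\quad\text{with positive probability}.$$
Here $\gamma^-$ is sampled from $\nu_-$, and $\gamma^+$ is sampled independently from $\nu_+$. We set $\inf\emptyset=\infty$. The function $J$ is nondecreasing.

**Theorem 2.1.** *Under $\mathbb P$, and under every $\mathbb P_\xi$, the sequence $Z_n$ satisfies the LDP with the good rate function*
$$I(a)=\begin{cases}\ \displaystyle\lim_{b\uparrow a}J(b),&a>\ell,\\[2mm] \ \displaystyle\sup_{\lambda\le0}\{\lambda a-\Lambda(\lambda)\},&a\le\ell,\end{cases}\qquad\text{where}\quad\Lambda(\lambda)=\lim_n\tfrac1n\log\mathbb Ee^{\lambda nZ_n}.$$

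Theorem A is the i.i.d. case with $D=d$.

## 3. Preliminaries

By (H2) and the Markov property:

> **Decoupling.** Under $\mathbb P$, the conditional law of $(\omega_j)_{j\ge k+2}$ given $(\omega_j)_{j\le k}$ is at most $C$ times its unconditional law. Likewise, the law of $(\omega_j)_{j\ge2}$ under $\mathbb P_\xi$ is at most $C$ times its law under $\mathbb P$.

Let $H_r(\nu)$ be the relative entropy of the law of $(\omega_1,\dots,\omega_r)$ under $\nu$ with respect to its law under $\mathbb P$. We use two standard facts about stationary $\nu$; see [DV] and [DS, §5.4].

* **(E1)** $H(\nu)\le\liminf_r H_r(\nu)/r$. This follows from the chain rule and the convergence of conditional relative entropies as the past grows.
* **(E2)** $H(\nu)$ is the average of $H$ over the ergodic components of $\nu$. This holds because invariant events coincide modulo $\nu$ with events of the past.

**Lemma 3.1.** *Let $\nu\in\mathcal E$. Suppose that $A_n$ depends on $m_n$ consecutive coordinates, that $m_n/n\to\theta$, and that $\liminf\nu(A_n)>0$. Then $\liminf\frac1n\log\mathbb P(A_n)\ge-\theta H(\nu)$.*

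*Proof.* By stationarity we may assume that $A_n$ depends on $\omega_2,\dots,\omega_{m_n+1}$. Let $\psi$ be the density, with respect to $P(\xi_0,\cdot)$, of the $\nu$-law of $\omega_1$ given the past. Then $\int\log\psi\,d\nu=H(\nu)$.

Given the past, the $\nu$-law of $(\omega_1,\dots,\omega_{m_n+1})$ has density $\prod_{k=0}^{m_n}\psi\circ\sigma^k$ with respect to $\mathbb P_{\xi_0}$. Fix $\delta>0$. By the ergodic theorem, this density is at most $e^{n(\theta H(\nu)+\delta)}$ with $\nu$-probability tending to one. Decoupling now gives
$$\nu(A_n)\le o(1)+Ce^{n(\theta H(\nu)+\delta)}\,\mathbb P(A_n).\qquad\square$$

A partial matching of $\{1,\dots,N\}$ is *noncrossing* if it has no two pairs $\{k,l\}$, $\{k',l'\}$ with $k<k'<l<l'$.

**Lemma 3.2.** *For any points $w_0,\dots,w_N$ and any noncrossing partial matching of $\{1,\dots,N\}$,*
$$D(w_0,w_N)\le\sum_{k\text{ unmatched}}D(w_{k-1},w_k)+\sum_{\text{pairs }k<l}\big[D(w_{k-1},w_l)-D(w_k,w_{l-1})\big].$$

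*Proof.* Induct on $N$, the case $N=0$ being trivial. If $1$ is unmatched, use the triangle inequality at $w_1$. If $1$ is matched to $l$, write
$$D(w_0,w_N)\le\big[D(w_0,w_l)-D(w_1,w_{l-1})\big]+D(w_1,w_{l-1})+D(w_l,w_N).$$
The induction hypothesis applies to the last two terms because the matching is noncrossing. $\square$

## 4. The upper tail

**Proposition 4.1.** *For every $b$, we have $\liminf_n\frac1n\log\mathbb P(Z_n>b)\ge-J(b)$.*

*Proof.* Let $(\theta,\nu_-,\nu_+,g)$ be admissible in (2.3). There are $b'>b$ and an integer $T\ge1$ such that the inequality
$$D(y,gz)-D(o,go)>b'T\tag{4.1}$$
holds with positive probability for $y=\gamma^-(\theta T)$ and $z=\gamma^+((1-\theta)T)$. By separability, it holds for some $y,z$ in the supports of the respective laws. By continuity, it persists on a product $O_-\times U\times O_+$ of open neighbourhoods of $y,g,z$. We may assume that $|\cdot|$ is bounded on $U$.

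Take $k,p$ from (H3) for $U$. Put $n_-=\lfloor\theta(n-k)\rfloor$ and $n_+=n-k-n_-$, and define
$$A_n^\pm=\big\{[o,x_{\pm n_\pm}]_{T/n}\in O_\pm\big\}.$$
By (2.2), $\liminf\nu_\pm(A_n^\pm)>0$.

Write $S_n=ug'w$, where the three factors consist of $n_-$, $k$ and $n_+$ steps. By the Markov property and (H3), the event
$$[o,u^{-1}o]_{T/n}\in O_-,\qquad g'\in U,\qquad[o,wo]_{T/n}\in O_+$$
has probability at least $p\,\mathbb P(A_n^-)\mathbb P(A_n^+)$.

On this event consider the convex function $f(t)=D([o,u^{-1}o]_t,\,g'[o,wo]_t)$. By (4.1), $f(T/n)-f(0)>b'T$. Hence, for large $n$,
$$nZ_n=f(1)\ge f(0)+b'n\ge b'n-|g'|>bn.$$
Lemma 3.1, applied to $A_n^-$ and $A_n^+$, finishes the proof. $\square$

The converse is the main step of the paper.

**Proposition 4.2.** *For all $b<a$, we have $\limsup_n\frac1n\log\mathbb P(Z_n\ge a)\le-J(b)$.*

*Proof.* Suppose not. Then there is $c$ with $0<c<J(b)$ such that $\mathbb P(Z_n\ge a)\ge2e^{-cn}$ for infinitely many $n$. We consider only these $n$.

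**Step 0: constants.** Choose $\eta>0$ so that
$$c':=c+4\eta<J(b),\qquad b+3\eta<a.$$
Put $\lambda=(c+2)/\eta$. By (H1) there is $R>0$ with $\sup_\xi\mathbb E_\xi e^{\lambda(|g_1|-R)_+}\le e$. By Chebyshev's inequality, $\sum_{k\le n}(|g_k|-R)_+$ exceeds $\eta n$ with probability at most $e^{-(c+1)n}$. Therefore the event
$$A_n=\Big\{Z_n\ge a,\ \ \sum_{k=1}^n(|g_k|-R)_+\le\eta n\Big\}$$
has probability at least $e^{-cn}$.

Choose $M\ge c'$ with $(R+|b|)(c+\eta)/M\le\eta$. Finally set
$$K=M/\eta+2,\qquad\varepsilon=\eta/(2K).$$

**Step 1: a stationary limit.** Let $\nu_n=\frac1n\sum_{k=0}^{n-1}\sigma^k_*\mathbb P(\cdot\mid A_n)$.

Fix $r$. Consider the blocks $(\omega_{k+1},\dots,\omega_{k+r})$, where $k\in\{0,\dots,n-1\}$ runs through one residue class modulo $r+1$. Suppose there are $j$ of them. By decoupling, their joint law under $\mathbb P(\cdot\mid A_n)$ is at most $e^{cn}C^j$ times the product of their $\mathbb P$-laws.

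Relative entropy with respect to a product measure is superadditive. So the relative entropies of these $j$ blocks sum to at most $cn+j\log C$. Summing over residue classes and using convexity of relative entropy gives
$$H_r(\nu_n)\le(r+1)c+\log C.\tag{4.2}$$

For each $r$, the densities of the $r$-coordinate marginals of $\nu_n$ are therefore uniformly integrable. By the Dunford–Pettis theorem and a diagonal argument, we may pass to a subsequence along which they converge weakly in $L^1$ for every $r$.

The limits are consistent. They are also shift-invariant, because $\|\nu_n-\sigma_*\nu_n\|\le2/n$. They thus define a stationary law $\nu$, and $\int F\,d\nu_n\to\int F\,d\nu$ for every bounded measurable $F(\omega_1,\dots,\omega_r)$. By lower semicontinuity, (4.2) holds for $\nu$. Hence $H(\nu)\le c$ by (E1).

**Step 2: the cost of a block.** For $x\in X$, define
$$h_r^\pm(x)=\inf\big\{H(\rho):\ \rho\in\mathcal E,\ \ \rho\big(d(\gamma^\pm(r),x)<\varepsilon r\big)>0\big\}.$$
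For fixed $\rho$ the condition on $x$ is open. So these functions are upper semicontinuous, and in particular Borel. For $u\in\Gamma$, put
$$h_r(u)=\min\big\{M,\ \max\big(h_r^+(uo),\,h_r^-(u^{-1}o)\big)\big\}.$$

Let $\rho\in\mathcal E$. Almost surely, $\gamma^\pm(r)$ lies in the support of its $\rho$-law for every integer $r$. By (2.1), it follows that $h_r^\pm(x_{\pm r})\le H(\rho)$ for all large $r$, $\rho$-almost surely. Since $S_r^{-1}o$ has the same law as $x_{-r}$, we get
$$\limsup_r\int h_r(S_r)\,d\rho\le H(\rho).$$
This inequality is trivial if $H(\rho)=\infty$. Integrate it over the ergodic components of $\nu$. The reverse Fatou lemma and (E2) give $\limsup_r\int h_r(S_r)\,d\nu\le c$.

We now **fix** $r$ with $\int h_r(S_r)\,d\nu<c+\eta$. The same inequality holds for $\nu_n$ when $n$ is large. Hence there is a trajectory $\omega\in A_n$ with
$$\sum_{k=0}^{n-1}h_r(g_{k+1}\cdots g_{k+r})\le(c+\eta)n.$$
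The rest of the proof concerns this one trajectory.

Choose the residue class $k_0\in\{0,\dots,r-1\}$ modulo $r$ that contributes least to this sum. Put
$$m=\lfloor(n-k_0)/r\rfloor,\qquad y_j=x_{k_0+jr},\qquad u_j=g_{k_0+(j-1)r+1}\cdots g_{k_0+jr}.$$
Then
$$\sum_{j=1}^m h_r(u_j)\le(c+\eta)n/r.\tag{4.3}$$
Call block $j$ *good* if $h_r(u_j)<M$. Let $n'$ be the number of steps in $\{1,\dots,n\}$ that lie outside good blocks. By (4.3),
$$n'\le(c+\eta)n/M+2r.\tag{4.4}$$

**Step 3: the matching.** For each good $j$, choose a nonzero integer $q_j$ with
$$h_r(u_j)<c'+\eta q_j\le h_r(u_j)+2\eta.\tag{4.5}$$
This is possible because two integers satisfy (4.5). We have $|q_j|\le K$.

Blocks that are not good have $h_r(u_j)=M\ge c'$. Therefore, for large $n$,
$$\eta\sum_{j\text{ good}}q_j\le\sum_{j=1}^m\big(h_r(u_j)+2\eta-c'\big)\le(c+\eta)\frac nr-(c+2\eta)m\le0.\tag{4.6}$$

In the polygon $x_0,\dots,x_n$, replace each good block $j$ by the geodesic from $y_{j-1}$ to $y_j$, and cut this geodesic into $|q_j|$ equal *pieces*. Give each of these pieces the sign of $q_j$ and the *duration* $r/|q_j|$. Keep the other $n'$ steps as unsigned edges.

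Now consider the sequence of signed pieces alone. Repeatedly match two adjacent pieces of opposite signs and delete them from the sequence. This produces a noncrossing partial matching of the edges of the new polygon. By (4.6), every unmatched piece is negative.

**Step 4: no pair gains distance faster than $b$.** Take a matched pair. Say the earlier piece runs from $w$ to $w'$ in block $i$ and has duration $s$. The later piece runs from $z'$ to $z$ in block $j$ and has duration $t$. Their signs differ, so $i<j$. We claim that
$$D(w,z)-D(w',z')\le b(s+t)+4\varepsilon r.\tag{4.7}$$

By (4.5), there are $\nu_\pm\in\mathcal E$ with $H(\nu_-)<c'+\eta q_i$ and $H(\nu_+)<c'+\eta q_j$ such that the events
$$d(\gamma^-(r),u_i^{-1}o)<\varepsilon r,\qquad d(\gamma^+(r),u_jo)<\varepsilon r\tag{4.8}$$
have positive probability under $\nu_-$ and $\nu_+$, respectively.

Put $\theta=s/(s+t)$ and $g=u_{i+1}\cdots u_{j-1}\in\Gamma$. Since the signs are opposite, $sq_i+tq_j=0$. Hence
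$$\theta H(\nu_-)+(1-\theta)H(\nu_+)<c'<J(b).$$
By the definition of $J$, we must have $v_\theta(\gamma^-,g\gamma^+)\le b$ almost surely. Fix two rays that satisfy both this inequality and (4.8).

Apply the isometry $S_{k_0+ir}^{-1}$ to the polygon. It sends $y_{i-1},y_i,y_{j-1},y_j$ to $u_i^{-1}o,\ o,\ go,\ gu_jo$. By (4.8) and convexity of $d$, there are $s_0,t_0\ge0$ such that the images of $w',w,z',z$ lie within $\varepsilon r$ of
$$\gamma^-(s_0),\qquad\gamma^-(s_0+s),\qquad g\gamma^+(t_0),\qquad g\gamma^+(t_0+t),$$
respectively. The function
$$f(T)=D\big(\gamma^-(s_0+sT),\ g\gamma^+(t_0+tT)\big)$$
is convex on $[0,\infty)$. Its asymptotic slope is $(s+t)\,v_\theta(\gamma^-,g\gamma^+)\le b(s+t)$. So $f(1)-f(0)\le b(s+t)$, which proves (4.7).

Next take an unmatched piece, running from $z'$ to $z$ in block $j$ with duration $t$. We claim that
$$D(z',z)\le bt+2\varepsilon r.\tag{4.9}$$
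Choose $\nu_+$ as above. Since $q_j<0$, we have $H(\nu_+)<J(b)$. Taking $\theta=0$ and $g=1$ in (2.3) shows that $\lim D(o,\gamma^+(T))/T\le b$ almost surely. The same argument, applied to $f(T)=D(\gamma^+(t_0),\gamma^+(t_0+tT))$, gives (4.9).

**Step 5: summation.** There are at most $Km$ pieces, and their total duration is $n-n'$. Since $\omega\in A_n$, the unsigned edges have total length at most $Rn'+\eta n$. Lemma 3.2, together with (4.7), (4.9) and (4.4), gives
$$\begin{aligned}an\le D(o,x_n)&\le b(n-n')+2\varepsilon rKm+Rn'+\eta n\\&\le bn+2\eta n+(R+|b|)n'\\&\le(b+3\eta)n+2r(R+|b|).\end{aligned}$$
Since $r$ is fixed and $b+3\eta<a$, this is false for large $n$. $\square$

## 5. Proof of Theorem 2.1

### The lower tail

This part is the usual subadditive argument, as in [BMSS]. Put
$$J_-(b)=-\limsup_n\tfrac1n\log\mathbb P(Z_n\le b).$$
This function is nonincreasing. We claim that
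$$\liminf_N\tfrac1N\log\mathbb P(Z_N<b')\ge-J_-(b)\qquad\text{whenever }b<b'.\tag{5.1}$$

Take $k,p$ from (H3) for $U=\{|g|<1\}$. Fix $n$ so large that $(bn+1)/(n+k)<b'$. Divide $N$ steps into $j=\lfloor N/(n+k)\rfloor$ blocks of length $n+k$ and a remainder.

In each block, require the first $n$ steps to have $D$-displacement at most $bn$, and the product of the last $k$ steps to lie in $U$. Require the remainder to have total length at most $R_n$. By (H1), we can choose $R_n$ independent of $N$ so that this last condition has conditional probability at least $1/2$.

All these conditions hold with probability at least $\frac12\big(p\,\mathbb P(Z_n\le b)\big)^j$. They imply $NZ_N\le j(bn+1)+R_n$, which is less than $b'N$ for large $N$. Letting $N\to\infty$ and then taking the upper limit in $n$ proves (5.1).

### From tails to intervals

**Lemma 5.1.** *If $b>\ell$ and $\delta>0$, then*
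$$\liminf_n\tfrac1n\log\mathbb P(|Z_n-b|<\delta)\ge\liminf_n\tfrac1n\log\mathbb P(Z_n>b).$$
*If $b<\ell$, the same holds with $\{Z_n<b\}$ on the right.*

*Proof.* We treat $b>\ell$, the other case being symmetric. Put $W_j=Z_n\circ\sigma^j$ for $0\le j\le n+1$. Each $W_j$ has the law of $Z_n$, and
$$|W_{j+1}-W_j|\le(|g_{j+1}|+|g_{j+n+1}|)/n.\tag{5.2}$$
By decoupling and the law of large numbers, for large $n$,
$$\mathbb P(W_0>b,\ W_{n+1}>b)\le C\,\mathbb P(Z_n>b)^2\le\tfrac12\mathbb P(Z_n>b).$$
If $W_0>b\ge W_{n+1}$, then either some $W_j$ is within $\delta$ of $b$, or one of $g_1,\dots,g_{2n+1}$ has length at least $\delta n/2$. Thus
$$\tfrac12\mathbb P(Z_n>b)\le(n+2)\,\mathbb P(|Z_n-b|<\delta)+(2n+1)\,\mathbb P(|g_1|\ge\delta n/2).$$
The last term is superexponentially small by (H1). $\square$

### Conclusion

Define $I(a)=\sup_{b<a}J(b)$ for $a>\ell$, and $I(a)=\sup_{b>a}J_-(b)$ for $a\le\ell$. In particular $I(\ell)=0$.

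Proposition 4.2 and the definition of $J_-$ give, for every $a$,
$$\lim_{\delta\downarrow0}\limsup_n\tfrac1n\log\mathbb P(|Z_n-a|<\delta)\le-I(a).$$
For $a\ne\ell$, apply Lemma 5.1 at a point close to $a$ and strictly between $a$ and $\ell$. With Proposition 4.1 or (5.1), this gives, for every $\delta>0$,
$$\liminf_n\tfrac1n\log\mathbb P(|Z_n-a|<\delta)\ge-I(a).$$
For $a=\ell$ this bound is the law of large numbers.

These local estimates give the weak LDP with rate function $I$ [DZ, Theorem 4.1.11]. By (H1), the sequence $Z_n$ is exponentially tight. So the full LDP holds under $\mathbb P$, and $I$ is good.

We next identify $I$ on $(-\infty,\ell]$. With $k,p$ as above and $b>(b_1+b_2)/2$, for large $n$ we have
$$\mathbb P(Z_{2n+k}\le b)\ge p\,\mathbb P(Z_n<b_1)\,\mathbb P(Z_n<b_2).$$
With (5.1), this shows that $I$ is midpoint convex on $(-\infty,\ell]$. It is also lower semicontinuous and nonincreasing there. Hence $a\mapsto I(\min(a,\ell))$ is convex. By Varadhan's lemma, which applies by (H1), its Legendre transform is $\Lambda(\lambda)$ for $\lambda\le0$ and $+\infty$ for $\lambda>0$. Convex duality gives the stated formula.

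Finally, fix $\xi$. Under $\mathbb P_\xi$, the law of $Z_n\circ\sigma$ is at most $C\,\mathbb P(Z_n\in\cdot)$, and the law of $Z_n\circ\sigma^k$ is at least $p\,\mathbb P(Z_n\in\cdot)$. Both variables are exponentially equivalent to $Z_n$, by (5.2) and (H1). So the upper and lower bounds transfer to $\mathbb P_\xi$. $\square$

## 6. Applications and examples

**Proof of Corollary B.** (1) Take $o=\mathcal S_0$. Choose a Borel map $x\mapsto s(x)$ into the transitive group with $s(x)o=x$. Let $g_k=s(\operatorname{Exp}_oV_k)$, where the $V_k$ are i.i.d. with law $\mu_o$. By invariance of the family, $(S_no)$ has the law of $(\mathcal S_n)$. Theorem A applies.

The families in [V1] have bounded support and are invariant under parallel transport. On a symmetric space, the differential of a transvection at a point of its axis is parallel transport along that axis. A parallel family is determined by its value at one point, so it is invariant under all transvections. These generate a closed transitive group.

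(2) Let $\Gamma=G$ be the deck group, and let $E$ be a bounded Borel fundamental domain containing $\mathcal S_0$. Write uniquely $\mathcal S_n=S_n\xi_n$ with $S_n\in\Gamma$ and $\xi_n\in E$. This is a walk of the form in §2. Its steps are bounded, so (H1) holds.

The exponential maps are diffeomorphisms. By cocompactness, their Jacobians are bounded above and below on vectors of bounded length. So the transition density of $(\mathcal S_n)$ is bounded, has bounded range, and is bounded below near the diagonal. By chaining small balls along geodesics, for every $R$ some iterated transition density is bounded below on $\{d(x,y)\le R\}$.

This gives (H2) and (H3) with normalized volume on $E$ in place of $\pi$. By Doeblin's theorem a stationary law $\pi$ exists, and the same two bounds show that it is comparable to volume. So (H2) and (H3) hold for $\pi$. Since $d(\mathcal S_0,\mathcal S_n)-d(o,S_no)$ is bounded, Theorem 2.1 applies. $\square$

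**Proof of Corollary C.** Let $X$ be the space of positive definite matrices, with $o=\mathrm{Id}$ and $g\cdot A=gAg^{\mathsf T}$. It is CAT(0) for the metric in which $d(go,ho)$ is the Euclidean norm of the vector of logarithms of the singular values of $g^{-1}h$. Put
$$D(go,ho)=\log\|g^{-1}h\|,\qquad\text{that is,}\qquad D(A,B)=\inf\{t:B\le e^{2t}A\}.$$
This function is invariant, satisfies the triangle inequality, and has $|D|\le d$.

The midpoint of $A$ and $A'$ is their geometric mean $A\#A'$. It is monotone and homogeneous of degree $1/2$ in each variable [Bh, Chapters 4 and 6]. Thus $B\le e^{2t}A$ and $B'\le e^{2t'}A'$ imply $B\#B'\le e^{t+t'}A\#A'$. So $D$ is midpoint convex along pairs of geodesics, and hence convex by continuity. It is therefore a gauge for the closed group of isometries preserving it, and Theorem 2.1 applies. $\square$

**Nonconvexity and two phases both occur.** Let $(U_k,V_k)$ be i.i.d., bounded and centred, and let $I_U,I_V$ be the Cramér rate functions of the two coordinates. Take
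$$g_k=\begin{pmatrix}e^{U_k}&\beta\\0&e^{V_k}\end{pmatrix}.$$
If $\beta=0$, then $I=\min(I_U,I_V)$ on $(0,\infty)$, which need not be convex. If $\beta=1$, then
$$\log\|S_n\|=\max_k\,(U_1+\dots+U_k+V_{k+1}+\dots+V_n)+O(\log n).$$
In this case $I$ on $(0,\infty)$ is the convex envelope of $\min(I_U,I_V)$. The two walks have the same $\Lambda$ on $[0,\infty)$, so no formula of Gärtner–Ellis type can replace (2.3).

**No fixed exponential moment suffices.** In the upper half-plane, take $o=i$ and $g_k(z)=z+e^{T_k}$. Let the $T_k$ be i.i.d., taking the value $t_j=2^{2^j}$ with probability proportional to $e^{-At_j}$. Then $|g_1|$ has exponential moments of all orders below $A/2$, and $A$ is arbitrary. Moreover,
$$d(o,S_no)=2\max_{k\le n}T_k+O(\log n).$$
For $n=t_j$ we have $\mathbb P(Z_n\in[1,3])\ge e^{-An-O(1)}$. For $n=t_j^{3/2}$ with $j$ large, we have $\mathbb P(Z_n\in(\frac12,4))=0$. So even the weak LDP fails.

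## 7. Proof of Theorem D

We build a group that resembles a lamplighter group at some scales and a virtually free group at others. The use of diagonal products to make a group oscillate between scales is borrowed from Kassabov–Pak [KP]; see also [BZ].

### The group

Consider the groups
$$L=\langle t,\alpha\mid\alpha^2,\ [\alpha,t^i\alpha t^{-i}]\ (i\ge1)\rangle,\qquad L_r=\langle t,\alpha\mid\alpha^2,\ [\alpha,t^i\alpha t^{-i}]\ (1\le i\le r)\rangle .$$
The first is the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$. All lengths refer to the generators $t^{\pm1},\alpha$. Put $a=\alpha t$. In $L$, the element $a^{\pm j}$ moves the cursor by $j$ and lights $j$ lamps. So it has length $2j$ in $L$, and hence also in $L_r$.

The group $L_r$ is an HNN extension of the finite group $(\mathbb Z/2)^{r+1}$, and it surjects onto $L$. So it is virtually free, residually finite and non-elementary hyperbolic.

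We use the following fact [Go, Lemma 2.4]. In a non-elementary hyperbolic group there is a constant $c$ such that, for all $x,y$, some $f$ with $|f|\le c$ satisfies $|xfy|\ge|x|+|y|$.

Start with $r_1=1$. Given $r_k$, make the following choices.

1. Let $c_k\in\mathbb N$ be such a constant for $L_{r_k}$, and put $m_k=k(c_k+1)$. Choose a word $f_k$ of length at most $c_k$ such that $w_k=a^{2m_k}f_ka^{-2m_k}$ has length at least $8m_k$ in $L_{r_k}$. By residual finiteness, choose a finite quotient $F_k$ of $L_{r_k}$ in which $w_k$ still has length at least $8m_k$.

2. Let $\Delta_k\subset L\times F_1\times\dots\times F_k$ be generated by the diagonal images of $t$ and $\alpha$. The kernel of $\Delta_k\to L$ is finite. So there is $C_k\in\mathbb N$ with $|w|_{\Delta_k}\le|w|_L+C_k$ for all words $w$. Put $N_k=k(C_k+1)$.

3. Choose $r_{k+1}>r_k$ so that every word of length at most $16N_k$ that is trivial in $L$ is trivial in $L_{r_{k+1}}$. Such a word is then trivial in every $F_j$ with $j>k$.

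Let $\Delta\subset L\times\prod_kF_k$ be generated by the diagonal images of $t$ and $\alpha$. Then
$$|w_k|_\Delta\ge8m_k,\qquad\text{and}\qquad|w|_\Delta\le|w|_L+C_k\ \text{ for all words $w$ of length at most }8N_k.\tag{7.1}$$
For the second assertion, let $w'$ be a shortest representative of $w$ in $\Delta_k$. By the third choice, $w^{-1}w'$ is trivial in $\Delta$.

### A symmetric walk

Give $\Delta^2$ the length $|(x,y)|=|x|_\Delta+|y|_\Delta$. Let $\Sigma$ be the set of nontrivial elements of length at most $8$, and put $s=|\Sigma|$. This set contains
$$A=(a^2,a^2),\qquad B=(a,a^{-1}).$$
Assign the cost $\kappa=0$ to $B^{\pm1}$, the cost $\kappa=1$ to $A^{\pm1}$, and the cost $\kappa=8$ to the other elements of $\Sigma$.

Fix a power of two $q>s^{30}$. Let $\mu$ be the probability measure on $\Sigma$ proportional to $q^{-\kappa}$. Then $s^{-1}q^{-\kappa}\le\mu\le q^{-\kappa}$. Let $S_n$ be the $\mu$-walk.

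*Scales at which travelling far is cheap.* The element $A^{m_k}(1,f_k)B^{2m_k}=(a^{4m_k},w_k)$ has length at least $16m_k$. It is a product of $n=(3+o(1))m_k$ steps, with total cost $(1+o(1))m_k$. Since $16/3>5.3$,
$$\limsup_n\tfrac1n\log\mathbb P(|S_n|\ge5.3n)\ge-\log s-\tfrac13\log q.\tag{7.2}$$

*Scales at which it is expensive.* Suppose that a word $w$ contains $V^+$ letters $t$ and $V^-$ letters $t^{-1}$. Its cursor visits at most $1+\max(V^+,V^-)$ sites. We can follow the same cursor path and switch each required lamp once. Hence
$$|w|_L\le1+\max_{\epsilon=\pm}\,(V^++V^-+V^\epsilon).$$
Apply this bound in both coordinates, with signs $\epsilon_1,\epsilon_2$. The contribution of a single step of the walk is at most the following.

| | $B^{\pm1}$ | $A^{\pm1}$ | other steps | common bound |
|---|---|---|---|---|
| $\epsilon_1=\epsilon_2$ | 3 | 8 | 16 | $3+5\kappa$ |
| $\epsilon_1\ne\epsilon_2$ | 4 | 6 | 16 | $4+2\kappa$ |

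Take $n=N_k$. By (7.1) and the table, a trajectory of total cost at most $0.4n$ satisfies
$$|S_n|\le\max(5n,\,4.8n)+2+2C_k=5n+o(n).$$
Trajectories of larger cost have total probability at most $s^nq^{-0.4n}$. Therefore
$$\liminf_n\tfrac1n\log\mathbb P(|S_n|>5.1n)\le\log s-0.4\log q.\tag{7.3}$$
Since $q>s^{30}$, the right side of (7.3) is strictly smaller than that of (7.2).

### Passing to simple random walk

Let $W$ be an elementary abelian 2-group of order $q^8$. For $x\in\Sigma$, choose a subgroup $W_x=W_{x^{-1}}$ of order $q^{8-\kappa(x)}$. Put
$$\widetilde\Sigma=\{(x,w):x\in\Sigma,\ w\in W_x\}\subset\Delta^2\times W.$$
This set is symmetric, and its uniform measure projects to $\mu$.

Since $W_B=W$, every element $(1,w)$ is a product of two elements of $\widetilde\Sigma$. Thus $\widetilde\Sigma$ generates $\Delta^2\times W$, and the word length of $(x,w)$ is $|x|/8+O(1)$. As $5.1/8<0.64$ and $5.3/8>0.66$, Theorem D follows from (7.2) and (7.3). $\square$

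## 8. Proof of Theorem E

The spectral radius is unchanged by cyclic rotation of a word. We use a pattern of cancellations that is possible on a circle but impossible on a line.

Fix an integer $q>324^8$. Consider the alphabet $\mathcal A=(\mathbb Z/4)\times\{1,\dots,q\}$. The letter $(j,x)$ has *type* $j$ and *label* $x$.

Let $F$ be the free group on the $3q$ generators $u_x,v_x,w_x$. For $i\in\mathbb Z/4$, define a homomorphism $\phi_i$ from the words over $\mathcal A$ to $F$ by
$$\phi_i(i,x)=u_x,\qquad\phi_i(i+1,x)=u_x^{-1},\qquad\phi_i(i+2,x)=v_x,\qquad\phi_i(i+3,x)=w_x.$$

**Lemma 8.1.** *If $4\mid n$, there are at least $q^{n/4}$ words $W\in\mathcal A^n$ for which every $\phi_i(W)$ is conjugate to an element of length $n/2$.*

*Proof.* Put $m=n/4$. Concatenate four blocks of length $m$, of types $0,1,2,3$ in this order. Label blocks $0$ and $2$ by an arbitrary sequence $x_1,\dots,x_m$. Label blocks $1$ and $3$ by $x_m,\dots,x_1$. Under $\phi_i$, the cyclically adjacent blocks $i$ and $i+1$ cancel. $\square$

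**Lemma 8.2.** *At most $324^nq^{n/8}$ words $W\in\mathcal A^n$ satisfy $\sum_i|\phi_i(W)|\le9n/4$.*

*Proof.* For each $i$, fix a free reduction of $\phi_i(W)$. Join two positions of $W$ by an edge of colour $i$ if they cancel each other in that reduction. The edges of colour $i$ form a noncrossing partial matching. Each such edge joins a letter of type $i$ to a letter of type $i+1$ with the same label. The generators $v_x,w_x$ never cancel, so all positions between the endpoints have type $i$ or $i+1$.

We claim that the resulting graph has no cycle. Suppose that it has one, and let the leftmost vertex of the cycle have type $j$. Its two edges in the cycle have colours $j$ and $j-1$. They lead to the right, to vertices of types $j+1$ and $j-1$. The nearer of these two vertices lies between the endpoints of the other edge, and its type is not allowed there. This proves the claim.

So the graph is a forest. If it has $k$ components, it has $n-k$ edges, and
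$$\sum_i|\phi_i(W)|=4n-2(n-k)=2n+2k.$$
The hypothesis therefore gives $k\le n/8$.

There are $4^n$ choices of types, and at most $3^n$ choices for each of the four noncrossing matchings. Labels are constant on components, which leaves at most $q^{n/8}$ choices for them. Since $4\cdot3^4=324$, the lemma follows. $\square$

### The matrices

Define $\rho:F\to\mathrm{SL}_2(\mathbb R)$ by sending the generators to conjugates of $\operatorname{diag}(e^\tau,e^{-\tau})$ by fixed rotations, chosen so that all eigenlines are distinct.

A reduced word traces a broken geodesic in the hyperbolic plane. Its segments have length $2\tau$, and its angles are bounded below independently of $\tau$. For large $\tau$, each corner shortens the distance between the endpoints by at most a constant independent of $\tau$. This is the standard Schottky estimate. The displacement of the base point under $g$ is $2\log\|g\|$, so we may fix $\tau$ with
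$$0.95\,\tau|f|\le\log\|\rho(f)\|\le\tau|f|\qquad(f\in F).\tag{8.1}$$

Let the step law be the image of the uniform measure on $\mathcal A$ under $(\rho\circ\phi_i)_{i\in\mathbb Z/4}$.

### Zariski density

The Zariski closure $\mathbf H\subset\mathrm{SL}_2^4$ of the generated semigroup is a group. It surjects onto each factor, because $\rho(F)$ is a nonabelian free group.

Let $\mathbf N_j\subset\mathbf H$ be the kernel of the $j$-th projection. The word $(j,x)(j+1,x)$ is killed by $\phi_j$ and by no other $\phi_i$. So for $i\ne j$, the $i$-th projection of $\mathbf N_j$ is an infinite normal subgroup of $\mathrm{SL}_2$, and hence is all of $\mathrm{SL}_2$.

Let $j,k,l$ be the three indices other than $i$. The group $[\mathbf N_j,[\mathbf N_k,\mathbf N_l]]$ lies in the $i$-th factor. It equals that factor because $\mathrm{SL}_2$ is perfect. Hence $\mathbf H=\mathrm{SL}_2^4$.

### The two rates

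In the tensor product representation, the norm and the spectral radius are the products of those of the four factors. Lemma 8.1 and (8.1) give
$$\limsup_n\tfrac1n\log\mathbb P\big(\varrho(S_n)\le e^{2\tau n}\big)\ge-\log(4q)+\tfrac14\log q.$$
Since $2.1/0.95<9/4$, Lemma 8.2 and (8.1) give
$$\limsup_n\tfrac1n\log\mathbb P\big(\|S_n\|<e^{2.1\tau n}\big)\le-\log(4q)+\log324+\tfrac18\log q.$$
The second bound is strictly smaller than the first because $q>324^8$. This is the inequality of Theorem E, with $a=2\tau$ and $a'=2.1\tau$.

Finally, $\log\varrho$ and $\log\|\cdot\|$ are obtained by applying the same linear form $\chi$ to the Jordan and Cartan projections. Suppose that both projections satisfied the LDP with one rate function $I$. Then the first upper limit would be at most $-\inf_{\chi\le a}I$, and the second would be at least $-\inf_{\chi<a'}I\ge-\inf_{\chi\le a}I$. This contradicts the strict inequality. $\square$

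This example does not decide whether the Jordan projection always satisfies an LDP with some other rate function.

## References

* [Bh] R. Bhatia, *Positive Definite Matrices*, Princeton University Press, 2007.
* [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
* [BM] P. G. Barrientos, D. Malicet, Limit theorems for random matrix products with a simple top Lyapunov exponent, arXiv:2610.12678.
* [BMSS] A. Boulanger, P. Mathieu, C. Sert, A. Sisto, Large deviations for random walks on Gromov-hyperbolic spaces, *Ann. Sci. Éc. Norm. Supér.* 56 (2023); arXiv:2008.02709.
* [BZ] J. Brieussel, T. Zheng, Speed of random walks, isoperimetry and compression of finitely generated groups, *Ann. of Math.* 193 (2021).
* [Ch] I. Choi, Random walks and contracting elements I: Deviation inequality and limit laws, arXiv:2207.06597.
* [Co1] E. Corso, Large deviations for random walks on free products of finitely generated groups, arXiv:2004.02291.
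* [Co2] E. Corso, Large deviations for irreducible random walks on relatively hyperbolic groups, arXiv:2110.14592.
* [Co3] E. Corso, Large deviations for random walks generated by countable groups: a unified approach, arXiv:2610.39033.
* [DS] J.-D. Deuschel, D. Stroock, *Large Deviations*, Academic Press, 1989.
* [DV] M. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time IV, *Comm. Pure Appl. Math.* 36 (1983).
* [DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
* [Go] S. Gouëzel, Local limit theorem for symmetric random walks in Gromov-hyperbolic groups, *J. Amer. Math. Soc.* 27 (2014); arXiv:1209.3217.
* [KM] A. Karlsson, G. Margulis, A multiplicative ergodic theorem and nonpositively curved spaces, *Comm. Math. Phys.* 208 (1999).
* [KP] M. Kassabov, I. Pak, Groups of oscillating intermediate growth, *Ann. of Math.* 177 (2013).
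* [KRV] R. Kraaij, F. Redig, R. Versendaal, Classical large deviation theorems on complete Riemannian manifolds, *Stochastic Process. Appl.* 129 (2019).
* [Se] C. Sert, Large deviation principle for random matrix products, *Ann. Probab.* 47 (2019); arXiv:1704.00615.
* [V1] R. Versendaal, Large deviations for geodesic random walks, *Electron. J. Probab.* 24 (2019).
* [V2] R. Versendaal, Quenched large deviations for randomly weighted geodesic random walks, arXiv:2602.17319.
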